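\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Ku}{\mathsf{Ku}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\bb}{\bar{\beta}}
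\newcommand{\tE}{\tilde{E}}

\title[Minimal instantons and Bridgeland stability]{Minimal instantons and Bridgeland stability on Fano threefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Qin and of Liu and Zhang: on a Fano threefold of Picard rank one, index two and degree $d\geqslant3$, the moduli space of minimal instanton sheaves is a moduli space of Bridgeland semistable objects in the Kuznetsov component. The proof enumerates no walls and classifies no sheaves. Its tools are the classical Bogomolov inequality and the slope-stability of one vector bundle, and it works in every rank less than $d$. We also show that the acyclic extension of an instanton bundle is Bridgeland stable for every charge and every degree.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

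\section{Introduction}
Instanton bundles came to algebraic geometry from gauge theory, as a class of vector bundles on $\mathbb{P}^3$. Their analogues on other Fano threefolds are due to Faenzi \cite{Fa} and Kuznetsov \cite{Ku}. Throughout this paper, $X$ is a smooth complex Fano threefold with $\mathrm{Pic}(X)=\Z H$ and $-K_X=2H$, and $d=H^3$ is its degree.

\begin{defn}[\cite{Ku}]
A stable rank $2$ bundle $E$ on $X$ with $c_1(E)=0$ and $H^1(E(-1))=0$ is called an \emph{instanton bundle}. Its \emph{charge} is $c_2(E)$, and $E$ is \emph{minimal} if the charge takes the least possible value, which is $2$.
\end{defn}

Minimal instanton bundles lie in the Kuznetsov component $\Ku(X)\subset\Db(X)$. Their numerical class is $2[\cI_l]$, where $\cI_l$ is the ideal sheaf of a line. Bayer, Lahoz, Macr\`i and Stellari \cite{BLMS} constructed stability conditions on $\Ku(X)$ in the sense of Bridgeland \cite{Br07}. Pertusi and Yang \cite{PY} proved that these belong to one $\widetilde{\mathrm{GL}}{}_2^+(\R)$-orbit $\cK$, and for $d\geqslant2$ they determined the stable objects of class $[\cI_l]$. Qin \cite{Q3} and, independently, Liu and Zhang \cite{LZ} then treated the class $2[\cI_l]$. We give short proofs of the main theorems of \cite{Q3}, in a stronger form.

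\begin{thm}\label{main1}
For every $d$ and every $\sigma\in\cK$, all minimal instanton bundles on $X$ are $\sigma$-stable.
\end{thm}

In \cite{Q3} this is proved for $d\geqslant2$, with semistability for $d=1$. For the central result, let $M_X(n)$ be the moduli space of Gieseker-semistable sheaves $E$ with $\ch(E)=(n,0,-n,0)$ and $H^1(E(-1))=0$.

\begin{thm}\label{main2}
Let $d\geqslant3$ and $1\leqslant n<d$. For every $\sigma\in\cK$, the space $M_X(n)$ is isomorphic to the moduli space $M_\sigma(\Ku(X),n[\cI_l])$ of $\sigma$-semistable objects of class $n[\cI_l]$ in $\Ku(X)$. The isomorphism identifies the stable loci.
\end{thm}

The case $n=2$ is the theorem of Qin and Liu--Zhang. The hard part is to show that a $\sigma$-semistable object $F$ is a shift of a sheaf. In \cite{Q3}, $F$ is carried to the large volume limit of tilt-stability. This requires wall computations on two vertical lines and the exclusion of eleven numerical decompositions on a semicircle. It also uses Li's strengthened Bogomolov inequality and his inequality for $\ch_3$ \cite{Li}, the classification of semistable sheaves in \cite{D,Q1,Q2}, and the description of the objects of class $[\cI_l]$ in \cite{PY}.

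We use none of these. We keep $F$ on one semicircle, where it is a tilt-semistable two-term complex, and look at the last Harder--Narasimhan factor $B$ of the sheaf $\cH^0(F)$. Suppose that $B$ has negative slope. Then $\mu(B)\leqslant-\frac1{n+1}$. On the other hand, the vanishing of the cohomology of $F$ and Riemann--Roch force a nonzero map to $B$ from
\[
Q=\ker\big(H^0(\cO_X(1))\otimes\cO_X\to\cO_X(1)\big),
\]
which is a stable bundle of slope $-\frac1{d+1}$. This is impossible when $n<d$. So $\mu(B)\geqslant0$, and it follows at once that $F$ is a sheaf.

An instanton bundle of higher charge is not in $\Ku(X)$, but its acyclic extension is (see Section \ref{sec:fano}). The proof of Theorem \ref{main1} applies to these bundles too.

\begin{thm}\label{main3}
For every $d$ and every $\sigma\in\cK$, the acyclic extension of an instanton bundle of any charge is $\sigma$-stable.
\end{thm}

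For charge $3$, Qin \cite{Q3} obtained stability when $d\geqslant3$ and semistability when $d=2$.

\subsection*{Related work}
On a cubic threefold, Lahoz, Macr\`i and Stellari \cite{LMS} had earlier realized $M_X(2)$ as a Bridgeland moduli space, using a conic fibration. Liu and Zhang \cite{LZ} combine wall-crossing with the weak Mukai lemma and allow any Serre-invariant stability condition. For $d\geqslant2$ all of these are now known to lie in $\cK$; see \cite{FP} and \cite[Section 1]{FLZ}.

The bundle $Q$ is central to the work of Feyzbakhsh, Liu and Zhang \cite{FLZ}, who classify the stable objects of class $d[\cI_l]$ for $d=2,3$ by wall-crossing. One of them is the projection of $Q$ to $\Ku(X)$, which is not a shift of a sheaf. So the hypothesis $n<d$ cannot be dropped.

Several of our steps are borrowed. Passing from the large volume limit to $\Ku(X)$ near the vertical wall, as in Proposition \ref{stab}, is how Feyzbakhsh and Pertusi \cite[Section 6]{FP} prove that Ulrich bundles on cubic threefolds are semistable. The second half of that proof is a form of \cite[Proposition 4.1]{FP}. The starting point $(\ba,\bb)$ of Section \ref{sec:moduli} comes from \cite{PY,Q3}. Controlling $H^2$ by Serre duality in a tilted heart is a standard device, used for instance in \cite{Li}. Section \ref{sec:nonmin} shortens the argument of \cite[Lemma 6.4]{Q3}, which is credited there to a referee. Our contribution is the replacement of the wall-crossing by Lemma \ref{vanishing} and Proposition \ref{sheaf}.

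\section{Background on Fano threefolds and instanton bundles}\label{sec:fano}
\subsection{Numerical invariants and the Kuznetsov component}
We write Chern characters as quadruples of numbers, in the basis formed by $1$, $H$, the class $H^2/d$ of a line and the class of a point. Put
\[
v=\ch(\cI_l)=(1,0,-1,0).
\]
For $G\in\Db(X)$, we write $\cH^i(G)$ for the cohomology sheaves and $H^i(G)$ for the hypercohomology groups. Serre duality reads $H^i(G)^*=\Hom(G,\cO_X(-2)[3-i])$. Riemann--Roch reads $\chi=\ch_3+\ch_2+(1+\frac d3)\ch_1+\ch_0$, and gives
\begin{gather}
\chi(G)-\chi(G(-1))=\ch_2(G)+\tfrac d2\ch_1(G)+\ch_0(G),\label{RR1}\\
\chi(G(k))=r\chi(\cI_l(k))+x(k+1)+y\quad\text{if }\ch(G)=rv+(0,0,x,y).\label{RR2}
\end{gather}

The Kuznetsov component is defined by $\Db(X)=\langle\Ku(X),\cO_X,\cO_X(1)\rangle$. Thus $G\in\Ku(X)$ if and only if $H^i(G)=H^i(G(-1))=0$ for all $i$. For example, $\cI_l\in\Ku(X)$. The Chern character embeds the numerical Grothendieck group of $\Ku(X)$ in $H^*(X,\mathbb{Q})$ (see \cite[Section 2.2]{FLZ}), so having class $n[\cI_l]$ means having Chern character $nv$.

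\subsection{Instanton bundles}
Let $E$ be an instanton bundle of charge $n$. By \cite[Lemmas 3.1, 3.5 and 3.6]{Ku}, there is an exact sequence
\begin{equation}\label{acyclic}
0\to E\to\tE\to\cO_X^{\oplus(n-2)}\to0
\end{equation}
with $\tE\in\Ku(X)$ and $\ch(\tE)=nv$. The bundle $\tE$ is the \emph{acyclic extension} of $E$; it equals $E$ when $E$ is minimal. A saturated rank one subsheaf of $E$ is a line bundle $\cO_X(k)$, and $k<0$ because $H^0(E)=0$. So $E$ is stable for the slope $\mu=\ch_1/\ch_0$.

\subsection{The syzygy bundle}
We need one elementary fact about trivial bundles.

\begin{lem}\label{trivial}
If $G\subset\cO_X^{\oplus N}$ is a nonzero reflexive subsheaf with $H^0(G)=0$, then $\ch_1(G)<0$.
\end{lem}
\begin{proof}
Let $r=\rk G$. Some coordinate projection $G\to\cO_X^{\oplus r}$ is injective, so $\ch_1(G)\leqslant0$. In case of equality this map is an isomorphism in codimension one, hence an isomorphism by reflexivity. This contradicts $H^0(G)=0$.
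\end{proof}

For $d\geqslant3$, the line bundle $\cO_X(1)$ is very ample with $d+2$ independent sections \cite{IP}. Evaluation gives an exact sequence of vector bundles
\begin{equation}\label{syz}
0\to Q\to\cO_X^{\oplus(d+2)}\to\cO_X(1)\to0.
\end{equation}

\begin{cor}\label{Qstable}
The bundle $Q$ is slope-stable of slope $-\frac1{d+1}$.
\end{cor}
\begin{proof}
A proper nonzero saturated subsheaf of $Q$ is reflexive, has rank at most $d$, and has no sections. By Lemma \ref{trivial} its slope is at most $-\frac1d$.
\end{proof}

\section{Background on stability conditions}
\subsection{Stability of sheaves}
We refer to \cite{HL} for slope- and Gieseker-stability. Torsion sheaves have slope $+\infty$, and HN stands for Harder--Narasimhan. For $\beta\in\R$, put
\[
\ch_1^\beta=\ch_1-\beta\ch_0,\qquad\ch_2^\beta=\ch_2-d\beta\ch_1+\tfrac d2\beta^2\ch_0 .
\]
The Bogomolov inequality says that a slope-semistable sheaf satisfies
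\begin{equation}\label{BG}
2\,\ch_0\,\ch_2^\beta\leqslant d\,(\ch_1^\beta)^2\quad\text{for all }\beta.
\end{equation}
We also use \emph{2-Gieseker-stability} \cite[Section 4]{BBF}, in which the constant term of the Hilbert polynomial is ignored. Explicitly, a sheaf $E$ with $\ch(E)=nv$, $n\geqslant1$, is 2-Gieseker-stable if and only if it is slope-semistable and $\ch_2(G)<-\rk G$ for every saturated $G\subset E$ with $0<\rk G<n$ and $\ch_1(G)=0$.

\subsection{Tilt-stability}
We recall the construction of \cite{BMT,BMS}. The heart $\Coh^\beta(X)$ consists of the complexes $F$ with cohomology in degrees $-1$ and $0$ such that the HN slopes of $\cH^{-1}(F)$ are $\leqslant\beta$ and those of $\cH^0(F)$ are $>\beta$. The function $\ch_1^\beta$ is nonnegative on it. For $\alpha>0$, set
\[
Z_{\alpha,\beta}=\tfrac d2\alpha^2\ch_0-\ch_2^\beta+i\,d\,\ch_1^\beta,\qquad\mu_{\alpha,\beta}=-\Re Z_{\alpha,\beta}/\Im Z_{\alpha,\beta},
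\]
with $\mu_{\alpha,\beta}=+\infty$ when $\ch_1^\beta=0$. A nonzero $F\in\Coh^\beta(X)$ is \emph{$\sigma_{\alpha,\beta}$-(semi)stable}, or \emph{tilt-(semi)stable}, if $\mu_{\alpha,\beta}(G)<(\leqslant)\,\mu_{\alpha,\beta}(F/G)$ for all subobjects $0\neq G\subsetneq F$. HN filtrations exist for this notion.

\begin{lem}\label{infinite}
Let $N\in\Coh^\beta(X)$ have $\ch_1^\beta(N)=0$. Then $\cH^0(N)$ has dimension at most $1$, the sheaf $\cH^{-1}(N)$ is zero or slope-semistable of slope $\beta$, and $\ch_2^\beta(N)\geqslant0$. If moreover $Z_{\alpha,\beta}(N)=0$, then $N$ is a sheaf of finite length.
\end{lem}
\begin{proof}
The description of the two sheaves follows from the definition of $\Coh^\beta(X)$. By \eqref{BG}, both $\cH^{-1}(N)[1]$ and $\cH^0(N)$ have $\ch_2^\beta\geqslant0$. Since $\ch_0(N)\leqslant0$, the equation $Z_{\alpha,\beta}(N)=0$ forces $\cH^{-1}(N)=0$ and $\ch_2(\cH^0(N))=0$.
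\end{proof}

We quote two general properties of tilt-stability. The first describes the large volume limit. The second is Bertram's nested wall theorem.

\begin{prop}[{\cite[Proposition 14.2]{Br08}, \cite[Proposition 4.8]{BBF}}]\label{large}
A 2-Gieseker-stable sheaf $E$ of positive rank is $\sigma_{\alpha,\beta}$-stable for any fixed $\beta<\mu(E)$ and all $\alpha\gg0$.
\end{prop}

\begin{prop}[{\cite{Mac}, \cite[Lemma 4.3]{BMS}, \cite[Section 4]{BBF}}]\label{circle}
Let $F$ be $\sigma_{\alpha_0,\beta_0}$-(semi)stable of finite slope, and put $s=\beta_0+\mu_{\alpha_0,\beta_0}(F)$. At each point $(\alpha,\beta)$, $\alpha>0$, of the semicircle through $(\alpha_0,\beta_0)$ with center $(0,s)$, the object $F$ lies in $\Coh^\beta(X)$ and is $\sigma_{\alpha,\beta}$-(semi)stable of slope $s-\beta$.
\end{prop}

\subsection{Stability conditions on $\Ku(X)$}
Let $\cT_{\alpha,\beta}$, respectively $\cF_{\alpha,\beta}$, consist of the objects of $\Coh^\beta(X)$ whose HN factors have $\mu_{\alpha,\beta}>0$, respectively $\mu_{\alpha,\beta}\leqslant0$. Let $\cA(\alpha,\beta)$ be the category of those $G\in\Ku(X)$ which fit into a triangle
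\begin{equation}\label{triangle}
A[1]\to G\to T,\qquad A\in\cF_{\alpha,\beta},\quad T\in\cT_{\alpha,\beta}.
\end{equation}
Let $V$ be the triangular region $\{(\alpha,\beta):0<\alpha<-\beta,\ \alpha\leqslant1+\beta\}$.

\begin{thm}[{\cite[Theorem 6.8]{BLMS}, \cite[Theorem 3.3, Proposition 3.6]{PY}}]\label{orbit}
For $(\alpha,\beta)\in V$, the pair $\sigma(\alpha,\beta)=(\cA(\alpha,\beta),-iZ_{\alpha,\beta})$ is a Bridgeland stability condition on $\Ku(X)$. All of these lie in one $\widetilde{\mathrm{GL}}{}_2^+(\R)$-orbit $\cK$.
\end{thm}

The group action only relabels phases. So semistability, stability and equality of phases can be tested at any point of $V$.

\section{Stability of minimal instantons in the Kuznetsov component}
In this section $d$ and $n\geqslant1$ are arbitrary.

\begin{prop}\label{stab}
Let $\sigma\in\cK$, and let $E\in\Ku(X)$ be a 2-Gieseker-stable sheaf with $\ch(E)=nv$. Then $E$ is $\sigma$-stable, and its phase $\phi_\sigma$ depends only on $\sigma$.
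\end{prop}
\begin{proof}
By Proposition \ref{large}, $E$ is $\sigma_{\alpha_0,-1}$-stable for some large $\alpha_0$. It remains stable on the semicircle of Proposition \ref{circle}, whose equation $\mu_{\alpha,\beta}(E)=s-\beta$ is
\[
\alpha^2+\beta^2-2s\beta+\tfrac2d=0 .
\]
The endpoints $b_1<-1<b_2$ have product $\frac2d>0$, so $-1<b_2<0$. Hence the semicircle enters $V$ near its right endpoint. Fix a point $(\alpha,\beta)\in V$ on it with $\beta>s$. Then $\mu_{\alpha,\beta}(E)<0$, so $E[1]\in\cA(\alpha,\beta)$. Write $Z=-iZ_{\alpha,\beta}$, and let $\phi\in(\frac12,1)$ be the phase of $Z(E[1])$.

Let $G\subset E[1]$ be a nonzero subobject in $\cA(\alpha,\beta)$ of phase at least $\phi$, and take its triangle \eqref{triangle}. The long exact cohomology sequence for the heart $\Coh^\beta(X)$ shows that $A\subset E$. So $Z(A[1])$ is zero or has phase at most $\phi$, while $Z(T)$ is zero or has phase at most $\frac12$. Their sum is $Z(G)$. Therefore $Z(T)=0$, $A\neq0$ and $\mu_{\alpha,\beta}(A)=\mu_{\alpha,\beta}(E)$. Tilt-stability of $E$ now gives $Z(E/A)=0$. Thus $Z(E[1]/G)=0$, and $G=E[1]$ because $Z$ is a stability function on $\cA(\alpha,\beta)$. So $E$ is $\sigma(\alpha,\beta)$-stable.

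For two sheaves as in the statement we can use the same $\alpha_0$ and the same $(\alpha,\beta)$, so their phases agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
A minimal instanton bundle lies in $\Ku(X)$, has Chern character $2v$, and is slope-stable, hence 2-Gieseker-stable. Apply Proposition \ref{stab}.
\end{proof}

\begin{cor}\label{JH}
Let $E\in\Ku(X)$ be a Gieseker-semistable sheaf with $\ch(E)=nv$, and let $\sigma\in\cK$. Then the Jordan--H\"older factors of $E$ lie in $\Ku(X)$ and are $\sigma$-stable of phase $\phi_\sigma$. In particular, $E$ is $\sigma$-semistable, and it is $\sigma$-stable if and only if it is Gieseker-stable.
\end{cor}
\begin{proof}
Let $G\subset E$ be saturated with $\ch(G)=rv+(0,0,0,y)$ and $0<r<n$. We claim that $y=0$ and $G\in\Ku(X)$.

By \eqref{RR2} and semistability, $y\leqslant0$. Also $H^0(E/G)=0$, since the preimage of a subsheaf $\cO_X\subset E/G$ would have character $(r+1)v+(0,0,1,y)$ and would destabilize $E$. Let $k\in\{0,-1\}$. As $E(k)$ has no cohomology, we get $H^0(G(k))=H^1(G(k))=0$. Since $G$ is slope-semistable of slope $0$, Serre duality gives $H^3(G(k))=0$. So $h^2(G(k))=\chi(G(k))=y\leqslant0$, which proves the claim.

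By the claim, the terms of a Jordan--H\"older filtration of $E$ lie in $\Ku(X)$, and so do its factors. Applied to one of these Gieseker-stable factors, the claim shows that it has no such subsheaf $G$. Hence each factor is 2-Gieseker-stable, and Proposition \ref{stab} applies to it.
\end{proof}

\section{The moduli space $M_\sigma(\Ku(X),n[\cI_l])$}\label{sec:moduli}
In this section $d\geqslant3$. We work at the point
\[
(\ba,\bb)=\Big(\frac12-\frac1d,\,-\frac12-\frac1d\Big)\in V.
\]
It is the top of the semicircle $\mathcal{C}$ with endpoints $\beta=-1$ and $\beta=-\frac2d$. Define two additive functions on $\Db(X)$:
\[
c=\ch_1^{-1}=\ch_1+\ch_0,\qquad
t=\ch_2^{-1}-\big(\tfrac d2-1\big)c=\ch_2+\big(\tfrac d2+1\big)\ch_1+\ch_0 .
\]
Note that $c(v)=1$ and $t(v)=0$. Substituting the equation $\alpha^2+\beta^2-2\bb\beta+\frac2d=0$ of $\mathcal{C}$ into $Z_{\alpha,\beta}$ gives
\begin{equation}\label{tZ}
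t=-\Re Z_{\alpha,\beta}-(\bb-\beta)\,\Im Z_{\alpha,\beta}\quad\text{for all }(\alpha,\beta)\in\mathcal{C}.
\end{equation}
In particular, $t=-\Re Z_{\ba,\bb}$. We begin with two lemmas.

\begin{lem}\label{vanishing}
Let $F$ be $\sigma_{\ba,\bb}$-semistable with $\mu_{\ba,\bb}(F)=0$. Then $F\in\Coh^{-1}(X)$, and every subobject $K\subset F$ in $\Coh^{-1}(X)$ has the following properties:
\begin{enumerate}
\item $t(K)\leqslant0$;
\item if $t(K)>1-d$, then $H^2(K)=H^3(K)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{circle}, $F$ is tilt-semistable of slope $\bb-\beta$ along $\mathcal{C}$. In particular $F\in\Coh^\beta(X)$ for all $\beta\in(-1,-\frac2d)$, so $F\in\Coh^{-1}(X)$. Any object of $\Coh^{-1}(X)$ lies in $\Coh^\beta(X)$ for $\beta$ slightly larger than $-1$. Applying this to $K$ and $F/K$, we see that $K$ is a subobject of $F$ in $\Coh^\beta(X)$ for such $\beta$. Now (1) follows from semistability and \eqref{tZ}.

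For (2), let $L=\cO_X(-2)[1]\in\Coh^{-1}(X)$. We have $c(L)=1$ and $t(L)=1-d$. By Serre duality, $H^3(K)^*=\Hom(K,L[-1])=0$ and $H^2(K)^*=\Hom(K,L)$.

If $N\in\Coh^{-1}(X)$ has $c(N)=0$, then Lemma \ref{infinite} gives $t(N)\geqslant0$. It also gives $\Hom(N,L)=0$, because $\Hom(\cH^{-1}(N),\cO_X(-2))=0$ by slopes and $H^2(\cH^0(N))=0$ by dimension. So the image of a nonzero map $f\colon K\to L$ has $c=1$, and its cokernel has $c=0$. Applying (1) to $\ker f$, we would obtain
\[
t(K)=t(\ker f)+t(L)-t(\coker f)\leqslant1-d,
\]
contrary to the hypothesis.
\end{proof}

\begin{lem}\label{totilt}
Let $F\in\Ku(X)$ be $\sigma$-semistable for some $\sigma\in\cK$, with $\ch(F)=nv$ and $n\geqslant1$. Then an even shift of $F$ is $\sigma_{\ba,\bb}$-semistable of slope $0$.
\end{lem}
\begin{proof}
By Theorem \ref{orbit}, some shift $G$ of $F$ lies in $\cA(\ba,\bb)$. In its triangle \eqref{triangle} we have $t(A)\leqslant0\leqslant t(T)$ and $t(T)-t(A)=t(G)=0$. So $t$ vanishes on every HN factor of $A$ and of $T$. For $T$ this means that $Z_{\ba,\bb}(T)=0$, so $T$ is a sheaf of finite length by Lemma \ref{infinite}. Hence $A$ is nonzero, and it is tilt-semistable of slope $0$.

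Lemma \ref{vanishing} gives $H^2(A)=0$. The exact sequence $0=H^0(G)\to H^0(T)\to H^2(A)$ then shows that $T=0$. So $A$ is a shift of $F$, and the shift is even because $c(A)\geqslant0$.
\end{proof}

\begin{prop}\label{sheaf}
Let $1\leqslant n<d$ and $\sigma\in\cK$. Every $\sigma$-semistable $F\in\Ku(X)$ with $\ch(F)=nv$ is an even shift of a Gieseker-semistable sheaf.
\end{prop}
\begin{proof}
By Lemma \ref{totilt} we may assume that $F$ is as in Lemma \ref{vanishing}. The sheaf $\cH^0(F)$ has positive rank. Let $B$ be its last HN factor for $\mu$, so that $B$ is torsion free and slope-semistable with $\mu(B)>-1$. The other HN factors of $\cH^0(F)$ also have slope $>-1$, so there is an exact sequence
\[
0\to K\to F\to B\to0\quad\text{in }\Coh^{-1}(X).
\]
In particular $0<c(B)\leqslant c(F)=n\leqslant d-1$, and $t(B)=-t(K)\geqslant0$.

Suppose that $\mu(B)<0$. Then $\rk B\geqslant c(B)+1$, and therefore
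\[
\mu(B)=\frac{c(B)}{\rk B}-1\leqslant-\frac1{c(B)+1}\leqslant-\frac1d<\mu(Q).
\]
So $\Hom(Q,B)=0$ by Corollary \ref{Qstable}. The Bogomolov inequality \eqref{BG} gives
\[
t(B)\leqslant\frac{d\,c(B)^2}{2\rk B}-\Big(\frac d2-1\Big)c(B)<c(B)\leqslant d-1 .
\]
Thus $t(K)>1-d$, and $H^2(K)=H^3(K)=0$ by Lemma \ref{vanishing}. Since all $H^i(F)$ vanish, $H^1(B)=H^2(B)=0$. From \eqref{syz} we get an exact sequence
\[
\Hom(Q,B)\to H^1(B(-1))\to H^1(B)^{\oplus(d+2)},
\]
so $H^1(B(-1))=0$. Finally, $H^0(B)=H^3(B(-1))=0$ because $-1<\mu(B)<0$. Together these vanishings give $\chi(B)\leqslant0\leqslant\chi(B(-1))$. But \eqref{RR1} says that
\[
\chi(B)-\chi(B(-1))=t(B)-\ch_1(B)>0 .
\]
This contradiction shows that $\mu(B)\geqslant0$.

It follows that
\[
0\leqslant\ch_1(\cH^0(F))=\ch_1(\cH^{-1}(F))\leqslant-\rk\cH^{-1}(F).
\]
As $\cH^{-1}(F)$ is torsion free, it vanishes. So $F$ is a sheaf with $\ch_1(F)=0$ whose HN slopes are all nonnegative. Its torsion subsheaf then has dimension at most $1$. If nonzero, it would be a subobject of infinite tilt-slope, which is impossible. Hence $F$ is torsion free and slope-semistable.

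It remains to test the subsheaves $G\subset F$ with $\ch_1(G)=0$. These are subobjects in $\Coh^{-1}(X)$. Write $\ch(G)=rv+(0,0,x,y)$. By Lemma \ref{vanishing}, $x=t(G)\leqslant0$. If $x=0$, the same lemma gives $H^2(G)=0$. As $H^0(G)\subset H^0(F)=0$, we then have $y=\chi(G)\leqslant0$. By \eqref{RR2}, $F$ is Gieseker-semistable.
\end{proof}

The bundle $Q$ also relates the instanton condition to the Kuznetsov component.

\begin{lem}\label{inKu}
A Gieseker-semistable sheaf $E$ with $\ch(E)=nv$ lies in $\Ku(X)$ if and only if $H^1(E(-1))=0$.
\end{lem}
\begin{proof}
The condition is necessary by definition. Assume that it holds. For $k\in\{0,-1\}$ we have $\chi(E(k))=0$, and $H^0(E(k))=H^3(E(k))=0$ by semistability. So $E(-1)$ has no cohomology, and it suffices to show that $H^2(E)=0$. Dualize \eqref{syz}, twist by $\cO_X(-1)$ and apply $\Hom(E,-)$ to get the exact sequence
\[
\Hom(E,Q^\vee(-1))\to\Ext^1(E,\cO_X(-2))\to\Ext^1(E,\cO_X(-1))^{\oplus(d+2)}.
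\]
The first term vanishes because $Q^\vee(-1)$ is slope-stable of negative slope. The last vanishes because $\Ext^1(E,\cO_X(-1))=H^2(E(-1))^*=0$. The middle term is $H^2(E)^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
As usual, the phase is fixed in the definition of $M_\sigma$. Different choices differ by an even shift, and we choose $\phi_\sigma$. By Corollary \ref{JH}, Proposition \ref{sheaf} and Lemma \ref{inKu}, the following two classes of objects coincide:
\begin{enumerate}
\item the $\sigma$-semistable objects of $\Ku(X)$ of class $n[\cI_l]$ and phase $\phi_\sigma$;
\item the Gieseker-semistable sheaves $E$ with $\ch(E)=nv$ and $H^1(E(-1))=0$.
\end{enumerate}
By Corollary \ref{JH}, the two notions of Jordan--H\"older factors agree. So do the two notions of stability and of S-equivalence.

A family of objects (1) over a scheme $S$ of finite type is a perfect complex on $X\times S$ whose derived fibers belong to (1). A perfect complex whose derived fibers are sheaves is an $S$-flat sheaf \cite[Lemma 3.31]{H}. Conversely, an $S$-flat coherent sheaf on $X\times S$ is perfect because $X$ is smooth. Hence (1) and (2) define the same moduli functor.

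Among Gieseker-semistable sheaves of character $nv$, the condition $H^1(E(-1))=0$ is open. By Lemma \ref{inKu} and Corollary \ref{JH}, it holds for $E$ exactly when it holds for all Jordan--H\"older factors of $E$. So it defines an open subscheme $M_X(n)$ of the Gieseker moduli space. The latter universally corepresents the functor of semistable sheaves \cite[Theorem 4.3.4]{HL}. Therefore $M_X(n)$ corepresents our common functor, and its closed points are the S-equivalence classes. That is, $M_X(n)\cong M_\sigma(\Ku(X),n[\cI_l])$.
\end{proof}

\section{Instanton bundles of higher charge}\label{sec:nonmin}
Here $d$ is again arbitrary.

\begin{lem}\label{ext}
The acyclic extension $\tE$ of an instanton bundle $E$ of charge $n$ is 2-Gieseker-stable.
\end{lem}
\begin{proof}
By \eqref{acyclic}, $\tE$ is slope-semistable. Let $G\subset\tE$ be saturated with $\ch_1(G)=0$ and $0<\rk G<n$. Then $G$ is reflexive and $H^0(G)=0$. Put $G_1=G\cap E$ and $G_2=G/G_1\subset\cO_X^{\oplus(n-2)}$. Both have $\ch_1\leqslant0$, so both have $\ch_1=0$. By Lemma \ref{trivial}, $G_1\neq0$. Since $G_1$ is saturated in the slope-stable bundle $E$, we get $G_1=E$. The sheaf $G_2$ is zero or slope-semistable of slope $0$, so $\ch_2(G_2)\leqslant0$ by \eqref{BG}. Hence $\ch_2(G)\leqslant\ch_2(E)=-n<-\rk G$.
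\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We have $\tE\in\Ku(X)$ and $\ch(\tE)=nv$. Combine Lemma \ref{ext} with Proposition \ref{stab}.
\end{proof}

\end{document}
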